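\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{\textsc{Example}}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Statistical Privacy of Three-Party Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A function of three inputs is statistically private if the parties who hold the inputs can compute it over private channels, with arbitrarily small error, while leaking arbitrarily little beyond its value to any one or two of them. We prove that a finite function has this property exactly when an explicit linear system, whose unknowns are weights on decision trees, has a solution. The property is therefore decidable. Unlike for two parties, it is strictly weaker than perfect privacy, even for polynomial-time protocols with exponentially small error.
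\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

Consider three parties, each holding one argument of a function $f$ with finite domain, who wish to learn its value by exchanging messages over private channels. They follow the protocol, but any one or two of them may afterwards pool what they have seen. Call $f$ \textbf{perfectly private} if some protocol computes it and tells each such coalition nothing beyond its own inputs and the value of $f$. Call $f$ \textbf{statistically private} if this can be achieved up to an arbitrarily small error. If single parties were the only concern, every function would be perfectly private \cite{BGW,CCD}. Once pairs are allowed, even the conjunction of three bits is not statistically private \cite{CK}.

Which functions are private? For two parties, Beaver \cite{Beaver} and Kushilevitz \cite{Kushilevitz} found the answer in 1989: the table of $f$ must split recursively, by rows or by columns, without ever separating equal entries. The same condition characterizes statistical privacy \cite{KMR,MPR}. For more than two parties the question is a long-standing open problem, see Chor and Ishai \cite{CI} and Agarwal, Anand, and Prabhakaran \cite{AAP}. We settle it for statistical privacy with three parties.

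To describe the answer, imagine a mediator who questions the parties, one at a time, until the value of $f$ is determined. A question to party $i$ is \textbf{safe} if it does not separate two inputs of $i$ that give the same value of $f$ against some inputs of the others that are still possible. A \textbf{safe tree} is a deterministic plan of safe questions. The mediator may pick a safe tree at random. Such a lottery is \textbf{balanced} if the distribution of the sequence of questions put to each party depends only on that party's input and on the value of $f$. There are finitely many safe trees, and balance is a system of linear equations in their probabilities. Our main result (Theorem \ref{thm:main}) reads as follows: \emph{A three-party function is statistically private if and only if some lottery over its safe trees is balanced.}

Balance concerns which questions a party is asked, and ignores when they are asked. In a real protocol the parties can count rounds, and the time of a question may betray what the mediator had to find out first. This leak can always be made small, but it cannot always be removed. As a consequence (Theorem \ref{thm:separation}), there is a function that can be computed with error $2^{-\kappa}$ in time polynomial in $\kappa$ and is not perfectly private. There is also a statistically private function for which error $\eps$ requires $\Omega(\eps^{-1/3})$ rounds. Neither phenomenon occurs with two parties.

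\begin{example}\label{ex:sum}
Let $f(x)=x_1+x_2+x_3$ in a finite abelian group. Changing one input changes the sum, so it is safe to ask each party for its whole input. The questions are always the same, hence this single tree is balanced.
\end{example}

\begin{example}\label{ex:cube}
Partition $\{0,1\}^3$ into the five sets
$$
\{000\},\quad \{111\},\quad \{001,101\},\quad \{100,110\},\quad \{010,011\},
$$
and let $f(x)$ be the set containing $x$. With indices modulo $3$, the bit $x_i$ is irrelevant exactly when $(x_{i+1},x_{i+2})=(0,1)$. If any two parties are merged, the resulting two-party function is perfectly private: the merged party says whether it holds $(0,1)$, party $i$ announces its bit if not, and the merged party announces the value. Yet no first question is safe, so $f$ is not statistically private. Thus the criterion does not reduce to the two-party one; cf.\ \cite{CI}.
\end{example}

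\subsection{Literature}\label{subsec:literature}

Chor and Kushilevitz \cite{CK} characterize the Boolean functions that are private without an honest majority, for any number of parties, and Kreitz \cite{Kreitz} does so for functions with three values. The standard tool for impossibility results is to merge the parties into two groups. Chor and Ishai \cite{CI} show that such partition arguments do not characterize privacy. K\"unzler, M\"uller-Quade, and Raub \cite{KMR} treat parties who communicate only in public. Agarwal, Anand, and Prabhakaran \cite{AAP} give a necessary condition and a stronger sufficient condition when a single party, who has no input, receives the output. They also study a notion that adds universal composability.

Our result is confined to three parties, but it places no restriction on the function, and its condition is both necessary and sufficient. We know of no earlier decision procedure in this setting, and of no earlier deterministic function in this model that is statistically but not perfectly private.

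The proof draws on several existing ideas. A safe question is one step of the decomposition of Beaver and Kushilevitz. Following likelihood ratios up to the first time they cross a threshold is in the spirit of the two-party analysis of Maji, Prabhakaran, and Rosulek \cite{MPR}. The mediator is emulated by the protocol of Ben-Or, Goldwasser, and Wigderson \cite{BGW}. Finally, Jakobsen, S{\o}rensen, and Conitzer \cite{JSC} observed that some extensive games cannot be scheduled without leaking information through time, and that all can be scheduled with a small leak. They also suggested that this should matter for security protocols. We use their scheduling method, which rests on a theorem of Jakobsen \cite{Jakobsen}. The main new step is Lemma \ref{lem:extraction}, which turns an arbitrary approximately private protocol into a lottery over safe trees, with a loss that does not depend on the number of rounds.

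\section{Preliminaries on Protocols}\label{sec:prelim}

\subsection{Notation}

We write $[T]:=\{1,\ldots,T\}$. The parties are $1,2,3$, and party $i$ has a nonempty finite set $X_i$ of inputs, which we order arbitrarily. Set $X:=X_1\times X_2\times X_3$ and $n:=|X|$, and fix a function $f$ on $X$. The subscript $-i$ refers to the two parties other than $i$, and $f(a,y)$ is the value of $f$ when $x_i=a$ and $x_{-i}=y$. For $x,x'\in X$, define
\begin{align*}
x\sim_i x' \quad&\Longleftrightarrow\quad x_i=x_i' \text{ and } f(x)=f(x'),\\
x\sim_{-i} x' \quad&\Longleftrightarrow\quad x_{-i}=x_{-i}' \text{ and } f(x)=f(x').
\end{align*}

The total variation distance between two laws, or between the laws of two random variables, is denoted by $d$. It does not increase when the same randomized map is applied to both arguments. Conditioning on an event of probability at least $1-p>0$ moves a law by at most $p$.

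\subsection{Privacy}

An $r$-round \textbf{protocol} works as follows. Each party has its input and independent private coins. In each round, each party sends to each other party a message from a finite set, possibly a blank. The message is a function of the sender's input, its coins, and the messages it has received. At the end each party computes an output from the same data. The \textbf{view} of a set of parties consists of their inputs, their coins, and the messages they have sent or received.

\begin{defi}\label{def:privacy}
A protocol for $f$ is $\eps$-\textbf{secure} if, for each party $i$:
\begin{enumerate}[label=(\roman*)]
\item on each input $x$, the output of $i$ differs from $f(x)$ with probability at most $\eps$;
\item if $x\sim_i x'$, the views of $i$ on $x$ and on $x'$ are at distance at most $\eps$;
\item if $x\sim_{-i}x'$, the views of the pair $-i$ on $x$ and on $x'$ are at distance at most $\eps$.
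\end{enumerate}
The function $f$ is \textbf{statistically private} if it has an $\eps$-secure protocol for every $\eps>0$, and \textbf{perfectly private} if it has a $0$-secure protocol.
\end{defi}

Up to a factor $2$ in $\eps$, this is the usual simulation-based security against semi-honest coalitions of size at most two. The number of rounds may depend on $\eps$ in any way. Allowing protocols that terminate only almost surely would not change the class of statistically private functions, since they can be truncated.

We need one result on protocols, namely that (i) and (ii) can always be met exactly.

\begin{lemma}[\cite{BGW}; see also \cite{AL}]\label{lem:bgw}
Let $g_1,g_2,g_3$ be functions on a product $W_1\times W_2\times W_3$ of finite sets. There is a protocol in which, on each input $w$, party $i$ always outputs $g_i(w)$, and the law of its view depends only on $(w_i,g_i(w))$. Its running time is polynomial in the size of a Boolean circuit for $(g_1,g_2,g_3)$.
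\end{lemma}

\subsection{Product form}\label{subsec:product}

Fix a protocol and list its messages, one per \textbf{step}, in a fixed order compatible with the rounds. An initial segment $\omega$ of this list is a \textbf{transcript}. Its subsequence $\omega_i$ of messages sent or received by $i$ is a \textbf{history} of $i$. We write $\preceq$ for the prefix order on histories, $\tau_i$ for the complete history of $i$, and $\PP_x$ for probabilities on input $x$. Note that $\tau_i$ is part of the view of $i$ and also of the view of the pair $-i$.

Let $u_i(a,h)$ be the probability that party $i$, with input $a$ and fed the incoming messages of $h$, sends the outgoing messages of $h$. Since the coins are independent, $\PP_x[\omega]=\prod_i u_i(x_i,\omega_i)$. Summing over the messages exchanged by the other two parties gives
\begin{equation}\label{eq:product}
\PP_x[h\preceq\tau_i]=u_i(x_i,h)\,v_i(x_{-i},h)
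\end{equation}
for a nonnegative function $v_i$ that equals $1$ at the empty history. Appending an incoming message to $h$ does not change $u_i$, and appending an outgoing message does not change $v_i$. The transcript has the same law as if each sender $i$, with input $a$ and history $h$, drew its message $m$ with probability
$$
\pi_i(m\mid a,h):=u_i(a,hm)/u_i(a,h).
$$
When $u_i(a,h)=0$, we let $\pi_i(\cdot\mid a,h)$ be an arbitrary distribution.

Lastly, let $H$ be a prefix-free set of histories of $i$. The events $\{h\preceq\tau_i\}$, $h\in H$, are disjoint. Hence, if the laws of $\tau_i$ on $x$ and on $x'$ are at distance at most $\eta$, then
\begin{equation}\label{eq:prefixfree}
\sum_{h\in H}\bigl|\PP_x[h\preceq\tau_i]-\PP_{x'}[h\preceq\tau_i]\bigr|\le 2\eta .
\end{equation}

\section{Safe Trees}\label{sec:trees}

\subsection{Safe queries and balanced mixtures}

For $Y\subseteq X_{-i}$, let $\Gamma_i(Y)$ be the graph on $X_i$ in which distinct $a,a'$ are adjacent if $f(a,y)=f(a',y)$ for some $y\in Y$. Its connected components form the finest partition of $X_i$ that separates no such pair. Shrinking $Y$ deletes edges, and so refines this partition.

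A \textbf{box} is a nonempty product $B=B_1\times B_2\times B_3\subseteq X$. A \textbf{query} to $i$ at $B$ is a partition of $B_i$ into at least two cells. It is \textbf{safe} if no edge of $\Gamma_i(B_{-i})$ joins two different cells.

\begin{defi}\label{def:safetree}
A \textbf{safe tree} is a rooted tree whose nodes are boxes, such that:
\begin{enumerate}[label=(\roman*)]
\item the root is $X$;
\item each non-terminal node $B$ carries a party $i$ and a safe query to $i$ at $B$, and its children are obtained by replacing $B_i$ with the cells of the query;
\item $f$ is constant on each terminal node.
\end{enumerate}
\end{defi}

A path contains at most $N:=\sum_i(|X_i|-1)$ queries, so the set $\mathcal D$ of safe trees is finite. It may be empty, as in Example \ref{ex:cube}. In a safe tree $D$, the nodes that contain an input $x$ form the \textbf{path} of $x$. Let $q_i(D,x)$ be the sequence of queries to $i$ along this path.

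\begin{lemma}\label{lem:samepath}
If $x\sim_{-i}x'$, then $x$ and $x'$ have the same path in every safe tree.
\end{lemma}
\begin{proof}
Suppose that a node $B$ contains both inputs. A query to another party does not separate them, because $x_{-i}=x'_{-i}$. Neither does a safe query to $i$, because $x_i$ and $x_i'$ are equal or adjacent in $\Gamma_i(B_{-i})$.
\end{proof}

\begin{defi}\label{def:balanced}
A \textbf{balanced mixture} is a probability distribution $\lambda$ on $\mathcal D$ such that
\begin{equation}\label{eq:balance}
\sum_{D:\,q_i(D,x)=q}\lambda(D)=\sum_{D:\,q_i(D,x')=q}\lambda(D)
\end{equation}
for each party $i$, all inputs $x\sim_i x'$, and each sequence of queries $q$.
\end{defi}

\subsection{Timed trees}

A \textbf{timed tree} with horizon $T$ is a safe tree in which each non-terminal node is given a \textbf{slot} in $[T]$, with slots strictly increasing along every path. Let $p_i(D,x)$ be the sequence of queries to $i$ along the path of $x$, each paired with its slot. The \textbf{imbalance} of a random timed tree $D$ is
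$$
\max_i\ \max_{x\sim_i x'}\ d\bigl(p_i(D,x),\,p_i(D,x')\bigr).
$$
Let $\delta_f(T)$ be the least imbalance of a random timed tree with horizon $T$, and set $\delta_f(T):=1$ if there is no timed tree with that horizon. The function $\delta_f$ is nonincreasing.

The next lemma replaces the mediator with a protocol. The mediator's knowledge is hidden from single parties only. A pair may see all of it, and this is harmless because the queries are safe.

\begin{lemma}\label{lem:emulation}
Let $\rho$ be uniform on a finite abelian group, and let $D(\rho)$ be a random timed tree with horizon $T$ and imbalance $\delta$. Then $f$ has a $\delta$-secure protocol that consists of $T+1$ calls to Lemma \ref{lem:bgw}. Conditions \textup{(i)} and \textup{(iii)} of Definition \ref{def:privacy} hold for it with error $0$.
\end{lemma}
\begin{proof}
Each party $i$ draws a uniform group element $\rho_i$, and we put $\rho:=\rho_1+\rho_2+\rho_3$. For $t=1,\ldots,T$, the parties use Lemma \ref{lem:bgw}, with fresh coins, to evaluate the following function. The input of $i$ is $\rho_i$ together with its answers so far. The function follows these answers down $D(\rho)$ as far as they go. If the node reached has slot $t$, the function gives its query to the party concerned and a blank to the others. Otherwise it gives a blank to everybody. A party who receives a query records, as its answer, the cell that contains its input. (On inputs that cannot arise the function is arbitrary.) After slot $T$ the answers lead to a terminal node, and one more call gives everybody the value of $f$ on that node. This value is always $f(x)$.

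Let $x\sim_{-i}x'$ and fix all the coins of all the parties. By Lemma \ref{lem:samepath}, the answers are the same on $x$ and on $x'$. Inputs affect the messages only through the answers, so the two executions have the same messages. This gives (iii) with error $0$.

Now consider party $i$ alone. Given $x$ and $(\rho_1,\rho_2,\rho_3)$, the inputs and outputs of all calls are determined. The views of $i$ in the various calls are then independent, and each has a law that depends only on the input and output of $i$ in that call. So the view of $i$ is obtained from
$$
\bigl(x_i,\ \rho_i,\ p_i(D(\rho),x),\ f(x)\bigr)
$$
by a randomized map that does not depend on $x$. Since $\rho_i$ is independent of $\rho$, condition (ii) holds with error $\delta$.
\end{proof}

\subsection{Hiding the order of the queries}

For a sequence $t=(t_1,\ldots,t_N)$ and $J\subseteq[N]$, let $t_J$ be the subsequence indexed by $J$. The following fact is proved in \cite{Jakobsen}, with bounds on $T$, and is the basis of approximate timing in \cite{JSC}. We include a short argument for the qualitative version, which is all we need.

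\begin{lemma}\label{lem:subsets}
For all $N$ and $\eps>0$ there are $T$ and a random sequence $t_1<\cdots<t_N$ in $[T]$, with rational probabilities, such that $d(t_J,t_{[|J|]})\le\eps$ for all $J\subseteq[N]$.
\end{lemma}
\begin{proof}
Identify increasing sequences with sets. In a zero-sum game, the minimizer picks an $N$-subset $t$ of $[T]$. The maximizer picks, for each $J\subseteq[N]$, a function $\varphi_J$ from the $|J|$-subsets of $[T]$ to $[0,1]$. The payoff is
$$
\textstyle\sum_J\bigl(\varphi_J(t_J)-\varphi_J(t_{[|J|]})\bigr),
$$
which is linear in $\varphi$. Against a random $t$, the best expected payoff is $\sum_J d(t_J,t_{[|J|]})$.

Given $\varphi$ and $\ell\le N$, color each $\ell$-subset of $[T]$ by the values of all $\varphi_J$ with $|J|=\ell$, rounded down to multiples of $\eps/2^{N+1}$. The number of colors is bounded in terms of $N$ and $\eps$. By Ramsey's theorem, if $T$ is large enough in terms of $N$ and $\eps$, some $N$-subset $t$ is monochromatic for every $\ell$. Its payoff is at most $\eps/2$. By the minimax theorem, some random $t$ satisfies $\sum_J d(t_J,t_{[|J|]})\le\eps/2$. A small perturbation makes its probabilities rational.
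\end{proof}

\begin{lemma}\label{lem:timing}
If there is a balanced mixture, then for each $\eps>0$ there is a random timed tree with rational probabilities and imbalance at most $\eps$.
\end{lemma}
\begin{proof}
The system \eqref{eq:balance} has integer coefficients, so there is a rational balanced mixture $\lambda$. Draw $D$ from $\lambda$ and, independently, draw $t$ as in Lemma \ref{lem:subsets} with $\eps/2$ in place of $\eps$. Give slot $t_k$ to the $k$-th query of every path. Given $D$ and $x$, the sequence $p_i(D,x)$ consists of $q:=q_i(D,x)$ and of $t_J$, where $J$ is the set of positions of the queries to $i$. Its law is therefore within $\eps/2$ of the law of $(q,t_{[|q|]})$. The latter is determined by the law of $q$, which by \eqref{eq:balance} is the same for $x$ and $x'$ whenever $x\sim_i x'$.
\end{proof}

\section{Characterization of Statistical Privacy}\label{sec:main}

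We can now state the characterization.

\begin{theorem}\label{thm:main}
For every function $f$ on a product of three finite sets, the following conditions are equivalent:
\begin{enumerate}[label={\rm (\textsc{a}\arabic*)}]
\item\label{a1} $f$ is statistically private;
\item\label{a2} for each $\eps>0$, $f$ has an $\eps$-secure protocol that never errs and leaks nothing to pairs;
\item\label{a3} $\delta_f(T)\to0$ as $T\to\infty$;
\item\label{a4} there is a balanced mixture of safe trees.
\end{enumerate}
In particular, statistical privacy of three-party functions is decidable.
\end{theorem}

It remains to pass from protocols to trees. An arbitrary protocol may reveal information in tiny amounts over many rounds, so errors cannot be added up round by round. Instead, we discard an input of the other parties once it has become very unlikely, and we let each party reveal at once all that is then safe. This happens a bounded number of times.

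\begin{lemma}\label{lem:extraction}
If $f$ has an $\eps$-secure protocol with $r$ rounds, then
$$
\delta_f(6r+4)\le 107\,n^4\,\eps^{1/3}.
$$
\end{lemma}
\begin{proof}
The case $\eps=0$ follows from the case $\eps>0$. Put $\theta:=\eps^{1/3}>0$. We may assume that $107n^4\theta<1$; in particular, $\eps\le\theta<1/2$.

Add a last step in which party $1$ sends its output to party $2$, so that there are $6r+1$ steps. The last message equals $f(x)$ except with probability at most $\eps$. Hence
\begin{equation}\label{eq:3eps}
\text{the laws of $\tau_i$ on $x$ and $x'$ are within $3\eps$ whenever $x\sim_i x'$ or $x\sim_{-i}x'$.}
\end{equation}
We use the notation of Section \ref{subsec:product} for this extended protocol. For a history $h$ of $i$, define the set of \textbf{plausible} inputs of the other parties by
$$
Y_i(h):=\bigl\{y\in X_{-i}:\ v_i(y,g)\ge\theta\,v_i(y',g)\ \text{ for all } y'\in X_{-i}\text{ and all } g\preceq h\bigr\}.
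$$
Let $C_i(a,h)$ be the connected component of $a$ in $\Gamma_i(Y_i(h))$. At the empty history, $Y_i$ is all of $X_{-i}$. The sets $Y_i(h)$ and $C_i(a,h)$ can only shrink as $h$ grows, and they do not change when an outgoing message is appended.

\begin{claim}\label{claim:plausible}
For all $x$ and $i$, we have $\PP_x[x_{-i}\notin Y_i(\tau_i)]\le n\theta$.
\end{claim}
\begin{proof}
Fix $y'\in X_{-i}$, and let $H$ be the set of $\preceq$-minimal histories $g$ with $v_i(x_{-i},g)<\theta\,v_i(y',g)$. This set is prefix-free. By \eqref{eq:product},
$$
\sum_{g\in H}\PP_x[g\preceq\tau_i]\le\theta\sum_{g\in H}\PP_{(x_i,y')}[g\preceq\tau_i]\le\theta .
$$
Now sum over $y'$.
\end{proof}

Say that a complete transcript $\omega$ is \textbf{regular} for $x$ if
\begin{equation}\label{eq:regular}
|u_i(a,h)-u_i(x_i,h)|\le\theta\,u_i(x_i,h)
\end{equation}
for all $i$, all $h\preceq\omega_i$, and all $a\in C_i(x_i,h)$.

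\begin{claim}\label{claim:regular}
On each input $x$, the transcript is regular for $x$ except with probability at most $18n^3\theta$.
\end{claim}
\begin{proof}
Fix $i$ and $a\in X_i$. Let $H$ be the set of $\preceq$-minimal histories $h$ such that $a\in C_i(x_i,h)$ and \eqref{eq:regular} fails. Let $E$ be the set of triples $(e,e',y)\in X_i\times X_i\times X_{-i}$ with $f(e,y)=f(e',y)$, so that $|E|\le n^2$. For $h\in H$ there is a simple path from $x_i$ to $a$ in $\Gamma_i(Y_i(h))$. Therefore
$$
\theta\,u_i(x_i,h)\le|u_i(a,h)-u_i(x_i,h)|\le\sum_{(e,e',y)\in E,\ y\in Y_i(h)}|u_i(e,h)-u_i(e',h)|.
$$
If $y\in Y_i(h)$, then $v_i(x_{-i},h)\le v_i(y,h)/\theta$. Multiplying by $v_i(x_{-i},h)$ and summing over $H$, we obtain
$$
\theta\sum_{h\in H}\PP_x[h\preceq\tau_i]\le\frac1\theta\sum_{(e,e',y)\in E}\ \sum_{h\in H}|u_i(e,h)-u_i(e',h)|\,v_i(y,h).
$$
For each triple in $E$ we have $(e,y)\sim_{-i}(e',y)$, and $H$ is prefix-free. So each inner sum is at most $6\eps$, by \eqref{eq:product}, \eqref{eq:prefixfree}, and \eqref{eq:3eps}. It follows that $\sum_{h\in H}\PP_x[h\preceq\tau_i]\le6n^2\eps/\theta^2=6n^2\theta$. There are at most $3n$ pairs $(i,a)$, and the claim follows.
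\end{proof}

Define the \textbf{rounded protocol} as follows. When party $i$ has input $x_i$ and history $h$ and is to send a message, it draws the message from
$$
\pi_i\bigl(\,\cdot\mid\min C_i(x_i,h),\,h\bigr).
$$
Let $\tP_x$ be the law of the complete transcript of the rounded protocol on input $x$.

\begin{claim}\label{claim:rounded}
For each $x$, we have $d(\PP_x,\tP_x)\le24n^3\theta$.
\end{claim}
\begin{proof}
Let $\omega$ be regular for $x$, with $\PP_x[\omega]>0$, and fix $i$. Divide the prefixes of $\omega_i$ into maximal intervals on which $C_i(x_i,\cdot)$ is constant. There are at most $n$ intervals, and each message that leads from one interval to the next is incoming. Consider an interval with first element $g$ and last element $g'$, and let $a$ be the least element of its component. By \eqref{eq:regular}, $u_i(a,\cdot)$ is positive on the interval. The messages that $i$ sends within the interval contribute the factor $u_i(a,g')/u_i(a,g)$ to $\tP_x[\omega]$, and the factor $u_i(x_i,g')/u_i(x_i,g)$ to $\PP_x[\omega]$. By \eqref{eq:regular} at $g$ and at $g'$, the ratio of the former to the latter is at least $(1-\theta)/(1+\theta)\ge1-2\theta$. Hence
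$$
\tP_x[\omega]\ge(1-2\theta)^{3n}\,\PP_x[\omega]\ge(1-6n\theta)\,\PP_x[\omega].
$$
With Claim \ref{claim:regular}, this gives
$$
d(\PP_x,\tP_x)=\sum_\omega\max\{\PP_x[\omega]-\tP_x[\omega],0\}\le18n^3\theta+6n\theta\le24n^3\theta.\qedhere
$$
\end{proof}

We now run the rounded protocol on all inputs with the same randomness. Let $\rho$ be a table containing an independent sample from each distribution $\pi_i(\cdot\mid a,h)$. If the parties read their messages from $\rho$, each input $x$ yields a transcript determined by $(\rho,x)$, and its law is $\tP_x$. Call $\rho$ \textbf{good} if, for every $x\in X$, this transcript ends with the message $f(x)$ and satisfies $x_{-i}\in Y_i(\tau_i)$ for all $i$. By Claims \ref{claim:plausible} and \ref{claim:rounded},
\begin{equation}\label{eq:good}
\Pr[\rho\text{ is not good}]\le n\,(\eps+3n\theta+24n^3\theta)\le28n^4\theta<1.
\end{equation}

Each table $\rho$ defines a tree $D_\rho$ of queries. Start from the box $X$. In slot $i=1,2,3$, ask party $i$ for its component in $\Gamma_i(X_{-i})$. Then go through the steps $t=1,\ldots,6r+1$, keeping the following invariant: after slot $t+3$, all inputs $x$ in the current box $B$ produce the same first $t$ messages $\omega$, and $B_i=C_i(x_i,\omega_i)$ for each $i$. The invariant holds for $t=0$. Suppose that it holds for $t-1$. The sender $j$ of step $t$ reads its message from the entry of $\rho$ for $\min B_j$ and its current history, so this message is common to all inputs in $B$. Only the component of the receiver $i$ can change. If $h$ is the new history of $i$, then $B_i$ is a union of components of $\Gamma_i(Y_i(h))$, and in slot $t+3$ we ask $i$ which of them contains its input. This restores the invariant. Throughout, a question with only one possible answer is omitted.

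\begin{claim}\label{claim:tree}
If $\rho$ is good, then $D_\rho$ is a timed tree with horizon $6r+4$. Moreover, $p_i(D_\rho,x)$ is a function of $x_i$ and $\tau_i$, and this function does not depend on $\rho$.
\end{claim}
\begin{proof}
The queries in the first three slots are safe at any box. Consider a later query to $i$ at a box $B$, with history $h$ as above. Every $x\in B$ produces a history $\tau_i\succeq h$. Since $\rho$ is good, $x_{-i}\in Y_i(\tau_i)\subseteq Y_i(h)$. So $B_{-i}\subseteq Y_i(h)$, and each edge of $\Gamma_i(B_{-i})$ is an edge of $\Gamma_i(Y_i(h))$. The cells of the query are components of the latter graph, hence the query is safe. All inputs in a terminal box produce the same last message, which is their value of $f$. This proves the first assertion.

The query to $i$ in slot $i$, if any, is fixed. Each later query to $i$ corresponds to an incoming message that extends a prefix $g$ of $\tau_i$ to a prefix $h$. It is the partition of $C_i(x_i,g)$ into components of $\Gamma_i(Y_i(h))$, and its slot is determined by the length of $h$. This proves the second assertion.
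\end{proof}

To conclude, draw $\rho$ conditionally on being good, and let $x\sim_i x'$. By \eqref{eq:3eps} and Claim \ref{claim:rounded}, the laws of $\tau_i$ under $\tP_x$ and $\tP_{x'}$ are within $3\eps+48n^3\theta$. By \eqref{eq:good}, the conditioning moves each of them by at most $28n^4\theta$. By Claim \ref{claim:tree}, the imbalance of $D_\rho$ is therefore at most $3\eps+48n^3\theta+56n^4\theta\le107n^4\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{a1} $\Longrightarrow$ \ref{a3}. This follows from Lemma \ref{lem:extraction}, since $\delta_f$ is nonincreasing.

\ref{a3} $\Longrightarrow$ \ref{a4}. Erase the slots from a random timed tree with imbalance $\delta$. The result is a distribution on $\mathcal D$ that satisfies each equation in \eqref{eq:balance} up to $\delta$. As $\delta\to0$, these distributions have a limit point, because $\mathcal D$ is finite. This limit is balanced.

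\ref{a4} $\Longrightarrow$ \ref{a2}. A distribution with finite support and rational probabilities is an image of the uniform distribution on a cyclic group. So Lemma \ref{lem:emulation} applies to the random timed tree given by Lemma \ref{lem:timing}.

\ref{a2} $\Longrightarrow$ \ref{a1}. This is immediate.

Finally, $\mathcal D$ can be listed from the table of $f$, and \ref{a4} then states that a finite linear program with integer coefficients is feasible.
\end{proof}

\begin{remark}\label{rem:outputs}
The theorem also decides the case in which party $i$ is to learn its own output $f_i(x)\in\ZZ_M$. Here the views of a coalition must be close on any two inputs that give it the same inputs and outputs. Give each party an extra input $w_i\in\ZZ_M$, and let
$$
F(x,w):=\bigl(f_1(x)+w_1,\ f_2(x)+w_2,\ f_3(x)+w_3\bigr).
$$
Then $(f_1,f_2,f_3)$ is statistically private if and only if $F$ is. Indeed, an $\eps$-secure protocol for $(f_1,f_2,f_3)$ yields a $7\eps$-secure protocol for $F$ if each party ends by announcing its output plus $w_i$. Conversely, run an $\eps$-secure protocol for $F$ with independent uniform $w_i$, and let party $i$ subtract $w_i$ from the $i$-th coordinate. To compare $x$ and $x'$, couple the extra inputs by $w_i':=w_i+f_i(x)-f_i(x')$. Then $F(x,w)=F(x',w')$, and $w_i'=w_i$ for each member of the coalition.
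\end{remark}

\subsection{Perfect privacy and the number of rounds}\label{subsec:separation}

We now construct functions for which the mediator is forced to question the parties in an order that must stay secret. Identify the parties with the residues modulo $3$. Party $i$ holds $x_i=(b_i,c_i)\in\ZZ_3\times\{0,1\}$. Put
$$
s:=b_1+b_2+b_3\qquad\text{and}\qquad\beta:=b_1+2b_2,
$$
and regard $\beta$ as a party. For $k\in\{1,2\}$, the \textbf{guards} of $\beta$ are the parties $\beta+1,\ldots,\beta+k$. Define
$$
f^{(k)}(x):=
\begin{cases}
(s,\star) & \text{if } c=(1,1,1),\\
(s,\beta,c_{-\beta}) & \text{if } c_j=0\text{ for every guard $j$ of }\beta,\\
(s,\beta,c) & \text{otherwise,}
\end{cases}
$$
where values of different kinds are distinct. Thus party $\beta$ may be asked for its bit only after a guard has reported a $1$, and when all bits are $1$ no single party may learn who $\beta$ is.

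\begin{theorem}\label{thm:separation}
The functions $f^{(1)}$ and $f^{(2)}$ are statistically private and are not perfectly private. More precisely:
\begin{enumerate}[label={\rm (\textsc{b}\arabic*)}]
\item\label{b1} for each $\kappa\ge1$, $f^{(2)}$ has a $2^{-\kappa}$-secure protocol that runs in time polynomial in $\kappa$, while every $\eps$-secure protocol for $f^{(2)}$ has $\Omega(\log(1/\eps))$ rounds as $\eps\to0$;
\item\label{b2} every $\eps$-secure protocol for $f^{(1)}$ has $\Omega(\eps^{-1/3})$ rounds as $\eps\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first describe the relations $\sim_{-i}$ and $\sim_i$. The value of $f^{(k)}$ reveals $s$, so $x\sim_{-i}x'$ forces $b=b'$. Inspecting the three cases, we get:
\begin{itemize}
\item[($*$)] distinct inputs satisfy $x\sim_{-i}x'$ if and only if they differ only in $c_i$, we have $\beta=i$, and all guards of $i$ hold the bit $0$.
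\end{itemize}
It is therefore always safe to ask party $i$ for $b_i$. Once $b$ is known, it is safe to ask any party other than $\beta$ for its bit, and it is safe to ask $\beta$ after a guard has reported a $1$.

For each $i$, the linear map $b\mapsto(b_i,s,\beta)$ is a bijection of $\ZZ_3^3$, because the coefficients $1,2,0$ of $\beta$ are distinct. Suppose that $x\sim_i x'$. If $c\neq(1,1,1)$, the common value reveals $\beta$, so $b=b'$ and $x\sim_{-\beta}x'$. By Lemma \ref{lem:samepath}, $x$ and $x'$ then have the same path in every safe tree. So balance and imbalance involve only the inputs with $c=(1,1,1)$, which we denote by $x^b$. Moreover:
\begin{itemize}
\item[($**$)] for all $i$ and $b$ there is $b'$ such that $x^b\sim_i x^{b'}$ and $\beta(b')=i$.
\end{itemize}

\medskip
\textsc{A protocol for $f^{(1)}$.} Ask for $b_1,b_2,b_3$, then for $c_{\beta+1}$ and $c_{\beta+2}$, and then for $c_\beta$ if $c_{\beta+1}=1$. This is a safe tree. On each input $x^b$, party $i$ is asked first for $b_i$ and then for $c_i$, so the tree is balanced. By Theorem \ref{thm:main}, $f^{(1)}$ is statistically private.

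\medskip
\textsc{A protocol for $f^{(2)}$.} Let $m:=\kappa+2$. A query to party $i\in\{1,2,3\}$ at \emph{date} $t$ will have slot $3t+i$, and queries are asked in the order of their slots. Toss fair bits $z_2,\ldots,z_{m-1}$. Let $\sigma$ be the largest $t$ with $z_t=1$, or $\sigma:=1$ if there is none. Then
$$
\Pr[\sigma=1]=2^{2-m},\qquad\Pr[\sigma=t]=2^{t-m}\quad(2\le t\le m-1).
$$
Ask for $b_1,b_2,b_3$ at date $0$. One more fair bit decides which guard of $\beta$ is \emph{early}; the other is \emph{late}. Ask the early guard for its bit at date $\sigma$, and the late guard at date $m$. Ask $\beta$ for its bit at date $\sigma+1$ if the early guard has reported $1$, at date $m+1$ if only the late guard has reported $1$, and never otherwise. This is a random timed tree with horizon $3m+6$.

On input $x^b$, the only part of $p_i$ that is not determined by $b_i$ is the date at which $i$ is asked for $c_i$. Its law is given by
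$$
\begin{array}{c|ccc}
\text{date} & 1 & 2 & t\in\{3,\ldots,m\}\\ \hline
i\ne\beta & 2^{1-m} & 2^{1-m} & 2^{t-1-m}\\
i=\beta & 0 & 2^{2-m} & 2^{t-1-m}
\end{array}
$$
so the imbalance is $2^{1-m}\le2^{-\kappa}$. Apply Lemma \ref{lem:emulation} with the group $\ZZ_2^{m-1}$. It makes $3m+7$ calls to Lemma \ref{lem:bgw}, and the functions evaluated have circuits of size polynomial in $m$. This gives the protocol in \ref{b1}.

\medskip
\textsc{Lower bounds.} Let $D$ be a random timed tree for $f^{(k)}$ with horizon $T$ and imbalance $\delta$. Changing any bit of $x^b$ changes the value of $f^{(k)}$. So the path of $x^b$ contains a query that removes $(b_i,0)$ from the inputs still possible for $i$. Let $\sigma_i(b)$ be its slot, which is a function of $b_i$ and $p_i(D,x^b)$.

If $\beta(b)=i$, then $\sigma_j(b)<\sigma_i(b)$ for some guard $j$ of $i$. Otherwise, the box at that query would contain the input obtained from $x^b$ by setting the bits of all guards to $0$. By ($*$), the query would then not be safe.

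Put $\Phi(t):=\max_{i,b}\Pr[\sigma_i(b)\le t]$. Given $i$ and $b$, choose $b'$ as in ($**$). Then
$$
\Pr[\sigma_i(b)\le t]\le\delta+\Pr[\sigma_i(b')\le t]\le\delta+k\,\Phi(t-1).
$$
Since $\Phi(0)=0$ and $\Phi(T)=1$, we get $1\le\delta\,(1+k+\cdots+k^{T-1})$. Therefore
$$
\delta_{f^{(1)}}(T)\ge1/T\qquad\text{and}\qquad\delta_{f^{(2)}}(T)\ge2^{-T}.
$$
By Lemma \ref{lem:extraction} with $n=216$, an $\eps$-secure protocol with $r$ rounds makes $107n^4\eps^{1/3}$ at least $1/(6r+4)$ in the case of $f^{(1)}$, and at least $2^{-6r-4}$ in the case of $f^{(2)}$. This excludes $\eps=0$ and proves the lower bounds in \ref{b1} and \ref{b2}.
\end{proof}

\begin{remark}\label{rem:unbounded}
Exact privacy remains impossible for $f^{(k)}$ if the protocol need only terminate almost surely and may err with any probability below $1/2$. Suppose that (ii) and (iii) of Definition \ref{def:privacy} hold with error $0$. We show by induction on $t$ that, for each $b$, the law of the first $t$ messages does not depend on $c$. Let $i$ be the sender of step $t+1$, and let $h$ be a history of $i$ before that step with positive probability on $x^b$. By ($**$) and (ii), $h$ has positive probability on $x^{b'}$. By the induction hypothesis, this remains true if the bits of the guards of $i$ are set to $0$, whatever the value of $c_i$. By ($*$) and (iii), $\pi_i(\cdot\mid(b_i,0),h)=\pi_i(\cdot\mid(b_i,1),h)$, which completes the induction. So the output of party $1$ has the same law for $c=(1,1,1)$ and $c=(1,1,0)$, although the values of $f^{(k)}$ differ.
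\end{remark}

\subsection{Concluding remarks}\label{subsec:conclusion}

Theorem \ref{thm:main} reduces a question about protocols of unbounded length to a finite one by setting time aside. Theorem \ref{thm:separation} shows that time cannot be restored for free. For three parties, the following three classes are distinct: the perfectly private functions, those with negligible error in polynomially many rounds, and the statistically private functions. We have characterized the largest class. We do not give a decision procedure for the intermediate one, and the protocols obtained from Lemma \ref{lem:subsets} may be extremely long.

The proof uses the number of parties in an essential way. With three parties, every proper coalition is a single party or the complement of one, so a single mediator can be hidden from the former and shown to the latter. With four or more parties there are complementary coalitions that both have several members, and our argument does not cover them.

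\end{document}
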